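\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bn}{\bm{\nu}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Periodic Orbits, Stability and Chaos in an Inelastic Gravitational Billiard with Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A ball in a horizontally shaken container is one of the few billiards that can be built in the laboratory. Hartl, Miller and Mazzoleni modeled it with restitution, friction, rotation and air drag. Their simulations showed stable periodic motion in a parabola, apparent chaos in a wedge and a hyperbola, and an unexplained dependence of the fitted coefficient of restitution on friction. We treat the same model analytically. Without drag, we obtain the symmetric period-one orbits and their characteristic polynomial in closed form for an arbitrary symmetric boundary, and prove a necessary and sufficient criterion for stability in terms of the curvature. The formulas account quantitatively for the published restitution coefficients. They also show that the simulated parabolic orbit is stable, and that the wedge has stable orbits of this kind only in narrow frequency windows. For the full model, including drag, we prove that at fixed amplitude all three containers possess chaotic trajectories at every sufficiently high frequency $\omega$, with topological entropy at least $\ln\omega-\mathrm{const}$ per collision.
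\end{abstract}

\maketitle

\section{Introduction}

Billiards show how the shape of a boundary decides between regular and chaotic motion. When a uniform gravitational field is added and the collisions remain elastic, the basic examples are well understood. The parabola is integrable \cite{Korsch}. The wedge has a stable period-one orbit when its half angle is below $45^{\circ}$ and is chaotic above that angle \cite{Lehtihet,Wojtkowski}. The hyperbola interpolates between the two \cite{Ferguson}. Dullin \cite{Dullin} has given general formulas for the stability of periodic orbits in Hamiltonian billiards with a potential. Stability has also been studied for spinning particles with energy-conserving, no-slip collisions \cite{Cox,Ahmed}.

A real ball loses energy and must be driven. Feldt and Olafsen \cite{Feldt} shook parabolic, wedge and hyperbolic containers horizontally. They observed a stable orbit in the first, irregular motion in the second, and frequency-dependent behavior in the third. G\'orski and Srokowski \cite{Gorski} modeled the experiment with a point particle whose entire relative velocity is reduced at each impact, and computed Lyapunov exponents numerically. They noted the flight time and vertical velocity of the periodic orbit, but did not present the equations that determine it. Hartl, Miller and Mazzoleni \cite{Hartl,Hartl2} introduced a model with rotation, Coulomb friction and drag, based on the impact theory of Kane and Levinson \cite{Kane}, and reproduced the main observations by simulation. To match the measured height of the parabolic orbit they needed a restitution coefficient of $0.392$ with friction and $0.245$ without it. They left this difference as an open problem in Ref.~\cite{Hartl}.

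Later work on the rotating ball has been experimental and numerical \cite{Peraza}, and Langer and Miller \cite{Langer} remark that rotation makes even the periodic orbits hard to compute analytically. The closest analytical results for driven systems concern one degree of freedom. They include periodic orbits of a particle between two walls \cite{Drossel,Thiam}, the horseshoe found by Holmes \cite{Holmes} in an approximate map for a vertically bouncing ball, and Mar\`o's proof of chaos for the exact elastic bouncing ball \cite{Maro}. We know of no proof of either stability or chaos for the driven, dissipative, rotating billiard.

This paper supplies both for the model of Ref.~\cite{Hartl}. We solve for the symmetric period-one orbits, reduce their stability to elementary inequalities, and explain the fitted restitution coefficients. We then construct chaotic trajectories for a general boundary. The displacement of the wall is retained throughout, and the dissipation is not assumed to be small. The construction adapts the idea of the anti-integrable limit \cite{Aubry,MacKay}, in which trajectories are continued from arbitrary symbol sequences. In our limit successive collisions remain coupled through position and spin, and the main step is to show that this coupling is invertible for every slope, restitution coefficient and moment of inertia.

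Section II states the model. Section III finds the period-one orbits, and Section IV determines their stability. Section V presents the theorem on chaos. Section VI compares the formulas with the published simulations, and Section VII gives conclusions. The longer proofs are in the Appendix.

\section{The Impact Theory and the Collision Map}

The billiard is a sphere of radius $b$ moving in a vertical plane. Its moment of inertia per unit mass is $\kappa b^{2}$, where $0<\kappa\le 2/3$. The coefficient of restitution is a constant $e\in(0,1)$, and the static and kinetic friction coefficients satisfy $0<\mu'\le\mu$. We use the combinations
\begin{equation}
\Lambda=\frac{1+e}{1-e}>1,\qquad \rho=\frac{\kappa}{1+\kappa}\le\frac25,\qquad m_{*}=\frac{\rho}{\mu\Lambda}.
\end{equation}
A uniform ball has $\rho=2/7$.

The center of the ball moves below a horizontal lid in the region
\begin{equation}
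y\ge F(x-A\sin\omega t).
\end{equation}
The function $F(\xi)$ is even and continuous, and is smooth and nondecreasing for $\xi>0$. Its graph is the curve parallel to the physical wall at distance $b$. In flight the ball is subject to gravity $g$ and to the drag force $-\mathbf{v}(c_{1}+c_{2}|\mathbf{v}|)$, and its spin is constant.

We consider trajectories whose $n$th collision, at time $t_{n}$, is on the right side for even $n$ and on the left side for odd $n$. Odd collisions are viewed in a mirror, so that every collision takes place on the right side of its own frame. In that frame the phase of the drive, the outward displacement of the wall and its inward speed are
\begin{equation}
\psi_{n}=\omega t_{n}-n\pi,\qquad D_{n}=A\sin\psi_{n},\qquad W_{n}=-A\omega\cos\psi_{n}.
\end{equation}
The center of the ball is at $(X_{n},Y_{n})=(\xi_{n}+D_{n},F(\xi_{n}))$. Dropping the index, we write the slope as $m=F'(\xi)=\tan\alpha$ and put
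\[
S=\sin\alpha,\qquad C=\cos\alpha,\qquad \bt=(C,S),\qquad \bn=(-S,C).
\]

Let $\V^{-}$ and $\V^{+}$ be the velocities before and after the collision, and let $s^{\pm}$ be $b$ times the angular velocity. The connection formulas of Ref.~\cite{Hartl} take the following form. Normal restitution gives
\begin{equation}
(\Lambda+1)\V^{+}\cdot\bn+(\Lambda-1)\V^{-}\cdot\bn=2\Lambda WS.
\label{normal}
\end{equation}
The tangential impulse per unit mass, $I$, adds $I$ to $\V\cdot\bt$ and $I/\kappa$ to $s$. Let $v_{s}=\V^{-}\cdot\bt+s^{-}+WC$ be the incoming slip velocity and $I_{\perp}=(\V^{+}-\V^{-})\cdot\bn$ the normal impulse. If
\begin{equation}
\rho|v_{s}|<\mu I_{\perp},
\label{noslip}
\end{equation}
the collision ends without slipping and $I=-\rho v_{s}$. Otherwise $I=-\mu' I_{\perp}\operatorname{sgn}v_{s}$.

A no-slip collision is characterized by $s^{+}=-(\V^{+}\cdot\bt+WC)$ and by the conservation of $\V\cdot\bt-\kappa s$. The mirror reverses the spin, so $s_{n}^{-}=-s_{n-1}^{+}$. Eliminating the spin between two successive no-slip collisions gives
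\begin{equation}
\V_{n}^{+}\cdot\bt_{n}-(1-\rho)\V_{n}^{-}\cdot\bt_{n}+\rho\V_{n-1}^{+}\cdot\bt_{n-1}+\rho\,(W_{n}C_{n}+W_{n-1}C_{n-1})=0.
\label{tangent}
\end{equation}
The state after such a collision is $p=(\xi,\psi \bmod 2\pi,\V^{+})$, which has four components. The collision map $P:p_{n}\mapsto p_{n+1}$ is continuously differentiable near any flight that leaves and arrives transversally, touches nothing in between, and ends with inequality~(\ref{noslip}) satisfied.

The results of Sections III and IV also cover the frictionless model, which is obtained by setting $\rho=m_{*}=0$ and ignoring the spin.

\section{Period-One Orbits}

In this section and the next we omit drag. A \emph{period-one orbit} is a trajectory that alternates between the two sides and has the same state in every collision frame. It is therefore mirror symmetric. Since the phase repeats, each flight lasts an odd number $N$ of half cycles. Define
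\begin{equation}
h=\frac{N\pi}{2\omega},\qquad \Gamma=\frac{A\omega^{2}}{g},\qquad u=\Lambda S^{2}+\rho C^{2},\qquad w=(\Lambda-\rho)SC,
\end{equation}
so that the time of flight is $2h$.

\begin{theorem}
\label{thm:orbit}
Let $m=F'(\xi)>m_{*}$. A period-one orbit that strikes the wall at $\xi$ has no-slip collisions and satisfies
\begin{equation}
w^{2}\Gamma^{2}=\Big(\frac{N\pi}{2}\Big)^{2}+\eta^{2},\qquad\text{where}\qquad
\eta=\Big(\frac{N\pi}{2}\Big)^{2}u-\frac{w\omega^{2}\xi}{g}.
\label{orbit}
\end{equation}
Its state is given by
\begin{equation}
W=\frac{gh}{w},\qquad D=\frac{g\eta}{w\omega^{2}},\qquad \V^{+}=-\V^{-}=W(-u,w),\qquad s^{+}=-(1-\rho)WC.
\label{state}
\end{equation}
Conversely, if Eq.~(\ref{orbit}) holds, then Eq.~(\ref{state}) defines a period-one orbit provided that the flight clears the walls and the lid. It clears the walls whenever
\begin{equation}
u^{2}>1+\Big(\frac{2\eta}{N\pi}\Big)^{2}.
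\label{clear}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} The flight joins $(X,Y)$ to $(-X,Y)$ in time $2h$. Hence $\V^{+}=-\V^{-}=(-X/h,gh)$, and $s^{+}=-s^{-}$. Equation~(\ref{normal}) gives $\V^{+}\cdot\bn=\Lambda WS$. The ball separates from the wall with speed $(\Lambda-1)WS$, so $W>0$.

Put $q=\V^{+}\cdot\bt$. Then $I=2q$, $s^{+}=q/\kappa$, $I_{\perp}=2\Lambda WS$ and $\rho v_{s}=\rho WC-q$. A slipping collision would have $|q|=\mu'\Lambda WS$. Since $m>m_{*}$, this would give $\rho|v_{s}|<(\mu+\mu')\Lambda WS\le\mu I_{\perp}$, which is the condition for no slipping. Thus $2q=-\rho v_{s}$, that is, $q=-\rho WC$. For this value inequality~(\ref{noslip}) is equivalent to $m>m_{*}$.

It follows that $\V^{+}=W(\Lambda S\bn-\rho C\bt)=W(-u,w)$. Therefore $W=gh/w$ and $D=uWh-\xi$, which is Eq.~(\ref{state}). A phase with these values of $W$ and $D$ exists exactly when $A^{2}=D^{2}+W^{2}/\omega^{2}$, and this is Eq.~(\ref{orbit}). The steps can be reversed.

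Finally, inequality~(\ref{clear}) says that $uW>A\omega$. The horizontal position relative to the container then decreases monotonically from $\xi$ to $-\xi$, while the height stays above $F(\xi)$. No wall is touched in between. \eop

\medskip
The number $\eta=\omega^{2}Dh/W$ measures the inward acceleration of the wall at the collision. It is positive when the ball meets a wall that is gaining speed.

\section{Stability of the Period-One Orbits}

We consider the orbits of Theorem~\ref{thm:orbit}. The multipliers of an orbit are the eigenvalues of the derivative of $P$. We call the orbit \emph{stable} if they all lie strictly inside the unit circle. A stable orbit attracts all nearby trajectories exponentially, and by the implicit function theorem it persists under sufficiently weak drag.

Let $K$ be the curvature of the graph of $F$ at the collision point, and define
\begin{equation}
\chi=\frac{KWh}{S},\qquad k=(\Lambda-\rho)\chi,\qquad \ell=2u-\Lambda,\qquad r=2u-\rho.
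\end{equation}
We need four polynomials in a variable $\zeta$:
\begin{equation}
\begin{aligned}
E&=(1-k)+2\Lambda\zeta+(1+k)\zeta^{2},\\
G&=(1+\rho\eta)+(r-\rho\eta)\zeta,\\
H&=(1+\Lambda\eta)+(\Lambda+\ell)\zeta+\Lambda(\ell-\eta)\zeta^{2},\\
J&=(kS^{2}-C^{2})+\rho S^{2}(1-\Lambda\chi+\chi)\zeta+(1-\rho)S^{2}(1-\Lambda\chi)\zeta^{2}.
\end{aligned}
\label{polys}
\end{equation}
A subscript $j$ on a polynomial denotes its coefficient of $\zeta^{j}$.

\begin{theorem}
\label{thm:quartic}
Let $Q=C^{2}EG+HJ$. The nonzero multipliers are the nonzero roots $z$ of the quartic
\[
(z+1)^{4}\,Q\Big(\frac{z-1}{z+1}\Big).
\]
The orbit is stable if and only if $Q_{0},\dots,Q_{4}$ are positive and $Q_{1}Q_{2}Q_{3}>Q_{0}Q_{3}^{2}+Q_{1}^{2}Q_{4}$.
\end{theorem}

The last inequality excludes oscillatory instabilities and is hard to interpret. It turns out to be redundant in the regime that contains the observed orbit.

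\begin{theorem}
\label{thm:curv}
Suppose that $\eta\ge0$ and $0\le\Lambda\chi<1$. Then the orbit is stable if and only if
\begin{equation}
\eta<\ell\qquad\text{and}\qquad \chi\left[S^{2}(1+\Lambda\eta)-C^{2}(1+\rho\eta)\right]>C^{2}\eta .
\label{criterion}
\end{equation}
\end{theorem}

The second condition always fails on a flat wall. Curvature is thus what allows the ball to lock onto a wall that is gaining speed, and this distinguishes the parabola from the wedge.

\begin{corollary}
\label{cor:parabola}
Let $F=a\xi^{2}$ with $a>0$. For every $e\in(0,1)$, an orbit with $N=1$ and $m\ge1.1$ is stable whenever $0\le\eta<\ell$, that is, whenever
\[
\frac{\pi^{2}u}{4}-\ell<\frac{w\omega^{2}\xi}{g}\le\frac{\pi^{2}u}{4}.
\]
\end{corollary}

\begin{corollary}
\label{cor:wedge}
Let $F=m|\xi|$ with $m>m_{*}$ and $\rho>0$, and put
\[
\eta_{*}=\frac{(2\Lambda-\rho)C^{2}+\rho S^{2}}{\rho\,[\Lambda+(\Lambda-1)C^{2}]}.
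\]
\emph{(a)} A period-one orbit can be stable only if $-\eta_{*}<\eta<0$, and hence only if
\begin{equation}
\frac{N\pi}{2}<w\Gamma<\sqrt{\Big(\frac{N\pi}{2}\Big)^{2}+\eta_{*}^{2}}.
\label{window}
\end{equation}
\emph{(b)} Orbits with $\eta$ negative and sufficiently close to zero are stable if $m^{2}>1-2\rho/\Lambda$, and unstable if $m^{2}<1-2\rho/\Lambda$.
\end{corollary}

The windows~(\ref{window}) are spaced by $\pi$ and are narrower than $\eta_{*}^{2}/(N\pi)$, so they occupy a vanishing fraction of the large values of $\Gamma$. Nevertheless, if $u>1$ and $m^{2}>1-2\rho/\Lambda$, each of them contains stable motion in a sufficiently tall wedge. Part (b) is the counterpart of the $45^{\circ}$ threshold of the Hamiltonian wedge \cite{Lehtihet}, which corresponds to $m=1$. Friction moves the threshold to wider wedges.

\section{Chaotic Motion at High Driving Frequencies}

The absence of a stable period-one orbit does not by itself imply chaos. We now construct chaotic trajectories directly, in the full model with friction and with arbitrary drag coefficients $c_{1},c_{2}\ge0$. The container, the ball and the amplitude are held fixed, and only the frequency varies. We label each flight by the integer nearest to its duration in half cycles of the drive.

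\begin{theorem}
\label{thm:chaos}
Suppose that $F'(A)>m_{*}$ and that the lid is higher than $F(A)$. Then there are constants $0<T_{-}<T_{+}$, $\beta>0$ and $\omega_{0}$ such that the following holds for every $\omega>\omega_{0}$. Let $\mathcal{A}$ be the set of odd integers $N$ with $T_{-}<N\pi/\omega<T_{+}$.

\emph{(a)} For every sequence $(N_{n})\in\mathcal{A}^{\mathbb Z}$ there is a trajectory whose $n$th flight has the label $N_{n}$ for all $n$. It alternates between the two sides, and all its collisions are transversal and no-slip. Periodic sequences give periodic trajectories.

\emph{(b)} The states of these trajectories form a compact invariant set $\Sigma$, on which the topological entropy of $P$ is
\[
\ln|\mathcal{A}|\ \ge\ \ln\Big[\frac{(T_{+}-T_{-})\,\omega}{2\pi}-1\Big].
\]

\emph{(c)} Every $p\in\Sigma$ has a positive Lyapunov exponent: $\liminf_{j\to\infty}j^{-1}\ln\|DP^{j}(p)\|\ge\beta$.
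\end{theorem}

The mechanism is as follows. The ball meets each wall just before the wall reaches its innermost position. There a change of order $\omega^{-2}$ in the arrival time changes the wall's speed by an amount of order one, while hardly changing its position. The wall speeds can therefore be treated as unknowns and adjusted to produce a prescribed sequence of flight times.

The hypothesis involves the slope of the boundary at a single point, so the theorem applies to the parabola as well as to the wedge and the hyperbola. The number of labels grows in proportion to $\omega$. This is the largest possible order when flight times are bounded, as they are in a closed container.

\section{The Coefficient of Restitution and Comparison with Simulations}

The numbers in this section are evaluations of the formulas above, with $g=981$ cm/s$^{2}$. No new simulations are reported.

In Ref.~\cite{Hartl} the parabolic wall is $y=0.26x^{2}+0.63$ in centimeters, the frequency is $5.4$ Hz, $b=0.155$ cm and $\mu=0.61$. The coefficient of restitution was adjusted to give a collision height of about $7.5$ cm. We take $N=1$ and $m=8/3$, which places the center of the ball at $\xi=4.983$ cm and at a height of $7.52$ cm. Reference~\cite{Hartl} does not list the amplitude, but each fitted value of $e$ determines it through Eq.~(\ref{orbit}). All the fits should give the same amplitude, which provides a test.

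The fit of G\'orski and Srokowski can be tested in the same way. Their tangential law gives $q+WC=e(-q+WC)$, or $q=-WC/\Lambda$. Equation~(\ref{orbit}) therefore holds with $\rho$ replaced by $1/\Lambda$, and with $\xi=5.128$ cm for a point particle. Table~\ref{table} shows the results.

\begin{table}[htb]
\caption{The amplitude implied by Eq.~(\ref{orbit}) for three published drag-free fits of the same orbit.}
\label{table}
\begin{tabular}{lcccccc}
\hline\hline
Collision model & $e$ & $\rho$ & $u$ & $w$ & $\eta$ & $A$ (cm)\\ \hline
No friction \cite{Hartl} & 0.245 & 0 & 1.446 & 0.542 & 0.397 & 2.55\\
Friction and rotation \cite{Hartl} & 0.392 & $2/7$ & 2.042 & 0.659 & 1.187 & 2.55\\
Entire velocity reduced \cite{Gorski} & 0.43 & $1/\Lambda$ & 2.249 & 0.694 & 1.373 & 2.56\\
\hline\hline
\end{tabular}
\end{table}

The three amplitudes agree within one percent, so Eq.~(\ref{orbit}) accounts for the differences between the fitted coefficients. Friction acts in two ways. It lowers the vertical launch factor $w$ by replacing $\Lambda$ with $\Lambda-\rho$. It also flattens the flight, since $u/w=m+\rho/w$, and so moves the collision outward to a phase at which the wall is slower. Both effects must be offset by a larger $e$.

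A second test does not involve the amplitude. The simulated orbit has a normalized height, or fraction of potential energy, of $0.376$ \cite{Hartl}. Neglecting the small rotational energy, Eq.~(\ref{state}) predicts the normalized tangential velocity
\[
\sqrt{1-0.376}\;\frac{\rho}{\sqrt{\Lambda^{2}m^{2}+\rho^{2}}}=0.037 .
\]
The simulated value is $0.0372$.

For the orbit with friction, $m_{*}=0.205$ and inequality~(\ref{clear}) reads $4.17>1.57$. The curve on which the center lies has $K=0.0226$ cm$^{-1}$, so $\chi=0.077$ and $\Lambda\chi=0.18$. The two conditions~(\ref{criterion}) read $1.19<1.80$ and $0.238>0.146$. The orbit is therefore stable by Theorem~\ref{thm:curv}.

The wedge of Ref.~\cite{Hartl} has $m=1.85$. With $e=0.392$ we find $u=1.836$, $w=0.838$ and $\eta_{*}=1.62$. The first window~(\ref{window}) is $1.57<w\Gamma<2.26$, and the second begins at $4.71$. At $6.6$ Hz and $A=2.55$ cm we have $w\Gamma=3.75$, so there is no stable period-one orbit. The same is true for every amplitude between $1.6$ and $3.2$ cm.

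Corollary~\ref{cor:wedge} also makes two predictions for the drag-free model. At $A=2.55$ cm the same wedge has stable periodic motion just above $4.27$ Hz, if it is tall enough for an orbit with collisions about $14$ cm above the vertex. In addition, the critical half angle for these materials is $49^{\circ}$ instead of $45^{\circ}$.

Finally, all three experimental shapes have $F'(A)>1$ and $F(A)<6$ cm at $A=2.55$ cm, while $m_{*}<0.47$ for every $e$. Theorem~\ref{thm:chaos} therefore applies to each of them with any lid above $6$ cm, whatever the value of $e\in(0,1)$.

\section{Conclusions}

Without drag, the symmetric period-one motion of the driven, inelastic, rotating billiard can be solved exactly, together with its linear stability. The solution explains why the fitted coefficient of restitution depends so strongly on friction, and it identifies curvature as the reason that the parabola is stable where the wedge is not. With drag included, every container with $F'(A)>m_{*}$ and a lid above $F(A)$ has chaotic trajectories at all sufficiently high frequencies, and their entropy grows without bound.

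The theorem on chaos has two limitations. We have not computed $\omega_{0}$, so it does not establish chaos at the experimental frequencies of $5.8$ and $6.6$ Hz. We also do not claim that $\Sigma$ attracts typical trajectories. Whether the simulated irregular motion lies on a strange attractor remains open.

\section{Appendix}

\subsection{Linearized Connection Formulas}

Here we prove Theorem~\ref{thm:quartic}. Choose units in which $W=h=1$ on the orbit. Then $g=w$, the time of flight is $2$, and $\V^{\pm}=\pm(\Lambda S\bn-\rho C\bt)$. For a general flight of duration $T_{n}=t_{n+1}-t_{n}$,
\[
\V_{n}^{+}=\Big(-\frac{X_{n}+X_{n+1}}{T_{n}},\ \frac{Y_{n+1}-Y_{n}}{T_{n}}+\frac{wT_{n}}{2}\Big),\qquad
\V_{n+1}^{-}=\Big(\frac{X_{n}+X_{n+1}}{T_{n}},\ \frac{Y_{n+1}-Y_{n}}{T_{n}}-\frac{wT_{n}}{2}\Big).
\]
Perturb the arc length along the wall, the collision time and the wall speed by $\sigma z^{n}$, $\theta z^{n}$ and $\upsilon z^{n}$, respectively. Omitting the factor $z^{n}$, we have
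\[
\delta X=C\sigma-\theta,\qquad \delta Y=S\sigma,\qquad \delta T=(z-1)\theta,\qquad \delta\alpha=\chi S\sigma .
\]
The sinusoidal drive imposes $\upsilon=\eta\theta$, but we keep $\upsilon$ independent for later use. With $\zeta=(z-1)/(z+1)$, the flight formulas give
\[
(1\mp\zeta)\,\delta\V^{\pm}=\big(\pm[(1+u\zeta)\theta-C\sigma],\ \zeta(S\sigma\pm w\theta)\big).
\]
Since $uS-wC=\ell S$ and $uC+wS=rC$, the components are
\begin{align*}
(1\mp\zeta)\,\bn\cdot\delta\V^{\pm}&=\pm SC(1\pm\zeta)\sigma\mp S(1+\ell\zeta)\theta,\\
(1\mp\zeta)\,\bt\cdot\delta\V^{\pm}&=(S^{2}\zeta\mp C^{2})\sigma\pm C(1+r\zeta)\theta .
\end{align*}
The unit vectors change by $\delta\bn=-\bt\,\delta\alpha$ and $\delta\bt=\bn\,\delta\alpha$. Hence
\begin{align*}
\delta(\V^{\pm}\cdot\bn)&=\bn\cdot\delta\V^{\pm}\pm\rho C\,\delta\alpha, & \delta(WS)&=S\upsilon+C\,\delta\alpha,\\
\delta(\V^{\pm}\cdot\bt)&=\bt\cdot\delta\V^{\pm}\pm\Lambda S\,\delta\alpha, & \delta(WC)&=C\upsilon-S\,\delta\alpha .
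\end{align*}
Insert these into Eqs.~(\ref{normal}) and~(\ref{tangent}). Terms with index $n-1$ carry the factor $1/z=(1-\zeta)/(1+\zeta)$. Multiplying the first equation by $(1-\zeta^{2})/(2S)$ and the second by $(1-\zeta^{2})/2$, we obtain
\begin{equation}
\begin{aligned}
CE\,\sigma-(1+\Lambda\zeta)(1+\ell\zeta)\,\theta-\Lambda(1-\zeta^{2})\,\upsilon&=0,\\
J\,\sigma+C(1+r\zeta)\,\theta+\rho C(1-\zeta)\,\upsilon&=0 .
\end{aligned}
\label{linear}
\end{equation}
Note that $(z+1)^{2}(1-\zeta^{2})=4z$. After multiplication by $(z+1)^{2}$, these equations are therefore polynomial in $z$ and are equivalent to the linearized collision laws for every $z\ne0$, including $z=-1$.

With $\upsilon=\eta\theta$ they become $CE\sigma-H\theta=0$ and $J\sigma+CG\theta=0$, with determinant $Q$. The collision points and times determine the velocities. Thus a number $z\neq0$ is a multiplier exactly when there is a solution $(\sigma,\theta)\ne(0,0)$, that is, when $(z+1)^{4}Q=0$. The leading coefficient of this quartic in $z$ is
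\[
Q(1)=(1+\Lambda)\left[2C^{2}(1+r)+(1+\ell)(S^{2}-C^{2})\right]=(1+\Lambda)^{2}>0,
\]
where we used $r-\ell=\Lambda-\rho$ and $\ell=\Lambda-2(\Lambda-\rho)C^{2}$. The disk $|z|<1$ corresponds to $\re\zeta<0$, and $z=-1$ is a root exactly when $Q_{4}=0$. The orbit is therefore stable if and only if $Q$ has degree four and all its roots have negative real part. Since $Q(1)>0$, the Routh--Hurwitz criterion \cite{Gantmacher} gives the stated inequalities. \eop

\subsection{The Curvature Criterion}

Here we prove Theorem~\ref{thm:curv}. From Eq.~(\ref{polys}),
\[
Q_{4}=\Lambda(\ell-\eta)(1-\rho)S^{2}(1-\Lambda\chi),\qquad
Q_{0}=(\Lambda-\rho)\left\{\chi\left[S^{2}(1+\Lambda\eta)-C^{2}(1+\rho\eta)\right]-C^{2}\eta\right\}.
\]
Conditions~(\ref{criterion}) say that $Q_{4}>0$ and $Q_{0}>0$, so they are necessary.

Assume now that they hold. Then $0\le\eta<\ell<\Lambda$ and $0\le k<1$. Because $\rho\le2/5$, we have $\rho(1+\eta)<\Lambda$ and $2\rho+\rho^{2}\eta<\Lambda$. These give
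\begin{equation}
G_{1}>\ell,\qquad G_{0}^{2}\le H_{0}.
\label{Gbounds}
\end{equation}
All coefficients of $E$, $G$ and $H$ are positive, so $G$ and $H$ have no zeros with $\re\zeta\ge0$. Also $J_{1}\ge0$ and $J_{2}>0$. Define
\[
B=E_{1}H_{1}-E_{0}H_{2}-E_{2}H_{0}=2\Lambda^{2}-(1+k)+(1+k)\Lambda(\ell-\eta)+(1-k)\Lambda\eta .
\]
The last expression shows that
\begin{equation}
B\ge2\Lambda^{2}-E_{2}>0,\qquad B\ge E_{0}(2\Lambda^{2}-1+\Lambda\ell)\ge E_{0}\Lambda^{2}.
\label{Bbounds}
\end{equation}
We use the method of positive real functions, familiar from network theory. We divide $Q$ by a suitable cubic and show that the quotient $R$ has positive real part on the imaginary axis $\zeta=iy$.

\medskip
\noindent\emph{Case 1: $\rho\Lambda\le1$.} Let $R=Q/(\zeta H)$. For $y\ne0$,
\[
\re R=J_{1}+\frac{C^{2}}{|H|^{2}}\,\frac{\im(EG\overline H)}{y},\qquad
\frac{\im(EG\overline H)}{y}=d_{0}+d_{1}y^{2}+E_{2}G_{1}H_{2}\,y^{4},
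\]
where
\[
d_{0}=E_{0}G_{1}H_{0}+G_{0}(2\Lambda H_{0}-E_{0}H_{1}),\qquad d_{1}=G_{1}B+G_{0}E_{2}H_{1}-2\Lambda G_{0}H_{2}.
\]
Since $H_{1}<2\Lambda$ and $E_{0}\le1\le H_{0}$, we have $d_{0}>0$. Since $\rho(\ell-\eta)\le1$, we have $G_{0}H_{2}=\Lambda(1+\rho\eta)(\ell-\eta)\le\Lambda\ell$. Together with Eqs.~(\ref{Gbounds}) and~(\ref{Bbounds}), this gives
\[
d_{1}\ge\ell(2\Lambda^{2}-E_{2})+E_{2}\ell-2\Lambda^{2}\ell=0 .
\]
Hence $\re R>0$.

\medskip
\noindent\emph{Case 2: $\rho\Lambda>1$.} Let $R=Q/(GH)=C^{2}E/H+J/G$. We have
\[
\re(J\overline G)=J_{0}G_{0}+(J_{1}G_{1}-J_{2}G_{0})y^{2},\qquad
J_{1}G_{1}-J_{2}G_{0}\ge S^{2}(1-\Lambda\chi)\left[\rho(r-\eta)-(1-\rho)\right].
\]
The last bracket is positive, because $\rho(r-\eta)>\rho(\Lambda-\rho)>1-\rho$. The condition $Q_{0}>0$ means that $J_{0}>-C^{2}E_{0}G_{0}/H_{0}$. Therefore
\[
\re R>\frac{C^{2}\,\Pi}{H_{0}|G|^{2}|H|^{2}},\qquad \Pi=H_{0}|G|^{2}\re(E\overline H)-E_{0}G_{0}^{2}|H|^{2}.
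\]
Substitute
\begin{gather*}
|G|^{2}=G_{0}^{2}+G_{1}^{2}y^{2},\qquad \re(E\overline H)=E_{0}H_{0}+By^{2}+E_{2}H_{2}y^{4},\\
|H|^{2}=H_{0}^{2}+(H_{1}^{2}-2H_{0}H_{2})y^{2}+H_{2}^{2}y^{4}.
\end{gather*}
The constant terms cancel, and dropping nonnegative terms leaves
\[
\Pi\ge G_{0}^{2}\left[H_{0}B+2E_{0}H_{0}H_{2}-E_{0}H_{1}^{2}\right]y^{2}+\left[H_{0}G_{1}^{2}B-E_{0}G_{0}^{2}H_{2}^{2}\right]y^{4}.
\]
The second bracket is nonnegative by Eqs.~(\ref{Gbounds}) and~(\ref{Bbounds}) and $H_{2}\le\Lambda\ell$. The first is at least $E_{0}$ times
\[
(1+\Lambda\eta)\left[2\Lambda^{2}-1+\Lambda\ell+2\Lambda(\ell-\eta)\right]-(\Lambda+\ell)^{2}.
\]
This expression is concave in $\eta$. Its values at $\eta=0$ and $\eta=\ell$ are $\Lambda^{2}-1+\ell(\Lambda-\ell)$ and $(\Lambda^{2}-1)(1+2\Lambda\ell+\ell^{2})$, and both are positive. Hence $\Pi\ge0$ and $\re R>0$.

\medskip
In both cases $R=a_{1}\zeta+a_{-1}/\zeta+\widetilde R$, where $a_{1}>0$, $a_{-1}\ge0$, and $\widetilde R$ is analytic and bounded on the closed right half plane. The first two terms are imaginary on the axis, so $\re\widetilde R\ge0$ there. The maximum principle extends this inequality to the half plane, and it follows that $\re R>0$ for $\re\zeta>0$. Since also $Q(0)\ne0$, the quartic $Q$ has no root with $\re\zeta\ge0$. \eop

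\subsection{The Parabola and the Wedge}

For Corollary~\ref{cor:parabola}, note that $K=SC^{2}/\xi$ and $\xi=Wh(u-4\eta/\pi^{2})$. Thus
\[
\chi=\frac{C^{2}}{u-4\eta/\pi^{2}}>0 .
\]
The condition $\Lambda\chi<1$ becomes $4\eta/\pi^{2}<\ell-\rho C^{2}$. It holds because $m>1$ implies $\ell>2\rho C^{2}$, and then $\ell-\rho C^{2}>\ell/2>4\eta/\pi^{2}$. The second condition in~(\ref{criterion}) becomes
\[
S^{2}-C^{2}-2\rho C^{2}\eta+\frac{4\eta^{2}}{\pi^{2}}>0 .
\]
The minimum of the left side over $\eta$ is $C^{2}(m^{2}-1-\pi^{2}\rho^{2}C^{2}/4)$. For $m\ge1.1$ and $\rho\le2/5$ this exceeds $C^{2}(0.21-0.18)>0$. Theorem~\ref{thm:curv} now applies. \eop

\medskip
For Corollary~\ref{cor:wedge}, set $\chi=0$. Then
\[
Q_{0}=-(\Lambda-\rho)C^{2}\eta,\qquad Q_{1}=(2\Lambda-\rho)C^{2}+\rho S^{2}+\rho\eta\left[\Lambda+(\Lambda-1)C^{2}\right].
\]
Stability requires both to be positive. With Eq.~(\ref{orbit}), this proves part (a).

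The sign of $\ell$ is that of $m^{2}-1+2\rho/\Lambda$. If $\ell<0$ and $|\eta|$ is small, then $Q_{4}<0<Q(1)$. So $Q$ has a root $\zeta>1$, which gives a multiplier $z<-1$. If $\ell>0$, then at $\eta=0$
\[
Q_{2}>\Lambda C^{2}(\ell+2\Lambda-2\rho)+\rho S^{2}(\Lambda+\ell),\qquad Q_{3}>(1-\rho)S^{2}(\Lambda+\ell),\qquad Q_{4}=(1-\rho)S^{2}\Lambda\ell .
\]
Since $(\Lambda+\ell)(\ell+2\Lambda-2\rho)>\ell(2\Lambda-\rho)$ and $(\Lambda+\ell)^{2}>\Lambda\ell$, we obtain $Q_{2}Q_{3}>Q_{1}Q_{4}$. For small negative $\eta$ the coefficient $Q_{0}$ is small and positive, and all the inequalities of Theorem~\ref{thm:quartic} hold. \eop

\subsection{Construction of the Chaotic Trajectories}

Here we prove Theorem~\ref{thm:chaos}. The quantities $S$, $C$, $u$ and $w$ without an index refer to the slope $m=F'(A)$.

\medskip
\noindent\emph{Step 1: Scaling.} Let $\lambda\le A$ be a small length, to be fixed independently of $\omega$. Put the origin at $(0,F(A))$, and use $\lambda$ and $h=(w\lambda/g)^{1/2}$ as the units of length and time. Gravity becomes $w$, the frequency becomes $\Omega=\omega h$, and the amplitude becomes $\hat A=A/\lambda\ge1$. The two drag coefficients become $O(\lambda^{1/2})$ and $O(\lambda)$.

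In a collision frame the right wall is $y=f(x-\Delta(t))$. Here $\Delta(t)\ge0$ is its distance from its innermost position, and
\[
f(x)=\frac{F(\max\{A+\lambda x,0\})-F(A)}{\lambda}.
\]
The function $f$ is nondecreasing, and it tends to $mx$ in $C^{2}$ on bounded sets as $\lambda\to0$. The ball is clear of the walls exactly when it lies above this curve and above the corresponding curve for the left wall.

\medskip
\noindent\emph{Step 2: The equations.} Given odd integers $N_{n}$, put $M_{0}=0$, $M_{n+1}=M_{n}+N_{n}$ and $\hat T_{n}=\pi N_{n}/\Omega$. The unknowns are $U_{n}=(x_{n}-u,\,W_{n}-1)$, where $x_{n}=(\xi_{n}-A)/\lambda$. Define the collision times by
\begin{equation}
\Omega t_{n}=\frac{3\pi}{2}+\pi M_{n}-\varphi_{n},\qquad \varphi_{n}=\arcsin\frac{W_{n}}{\hat A\Omega}.
\label{times}
\end{equation}
Since $M_{n}-n$ is even, the wall in frame $n$ has
\begin{equation}
\Delta(t)=\hat A\left\{1-\cos\left[\Omega(t-t_{n})-\varphi_{n}\right]\right\},
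\label{Delta}
\end{equation}
and its inward speed at $t_{n}$ is indeed $W_{n}$. With $\Delta_{n}=\hat A(1-\cos\varphi_{n})$, the collision points and flight times are
\begin{equation}
(X_{n},Y_{n})=(x_{n}+\Delta_{n},f(x_{n})),\qquad T_{n}=\hat T_{n}+\frac{\varphi_{n}-\varphi_{n+1}}{\Omega}.
\label{data}
\end{equation}
For bounded $W_{n}$, the quantities $\Delta_{n}$ and $\varphi_{n}/\Omega$ and their derivatives with respect to $W_{n}$ are $O(\Omega^{-2})$, uniformly in $\lambda$.

Without drag, the derivative of the end point of a flight with respect to its launch velocity is $T_{n}$ times the identity. By the implicit function theorem, for small $\lambda$ the data~(\ref{data}) therefore determine a flight with drag. Its velocities $\V_{n}^{+}$ and $\V_{n+1}^{-}$ are $C^{1}$-close, as functions of the data, to the drag-free expressions. Equations~(\ref{normal}) and~(\ref{tangent}) become
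\[
\Phi(U;\hat T)_{n}=\phi(U_{n-1},U_{n},U_{n+1};\hat T_{n-1},\hat T_{n})=0,\qquad n\in\mathbb Z,
\]
with one function $\phi$ for all $n$. These equations make sense for all real $\hat T_{n}$ near $2$.

As $\lambda\to0$ and $\Omega\to\infty$, the function $\phi$ converges in $C^{1}$ on a fixed neighborhood of $(0,0,0;2,2)$. The limit has $f=mx$, no drag, and $\Delta_{n}=\varphi_{n}=0$. By the calculation in Theorem~\ref{thm:orbit}, the limiting equations with $\hat T_{n}\equiv2$ have the solution $U=0$. We call it the reference solution.

\medskip
\noindent\emph{Step 3: Invertibility.} Let $\mathcal L$ be the derivative of the limiting $\Phi$ with respect to $U$ at the reference solution. It is a difference operator with constant coefficients. Up to the factors described after Eq.~(\ref{linear}), its symbol is the matrix of that system with $\theta=0$ and $\chi=0$, acting on $(\sigma,\upsilon)$. The determinant is $(1-\zeta)Z(\zeta)$, where
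\[
Z=\rho C^{2}E+\Lambda(1+\zeta)J=\Lambda(1-\rho)S^{2}\zeta^{3}+u\zeta^{2}+\Lambda\left[\rho-(1-\rho)C^{2}\right]\zeta-(\Lambda-\rho)C^{2}.
\]
For real $y$,
\[
\re Z(iy)=-uy^{2}-(\Lambda-\rho)C^{2}<0 .
\]
The coefficient of $\zeta^{3}$ is nonzero, which takes care of $z=-1$. The symbol is thus invertible on the whole circle $|z|=1$, and its inverse is analytic in an annulus. Consequently $\mathcal L^{-1}$ is a convolution whose kernel is $O(\exp(-2\beta|n|))$ for some $\beta>0$. It is bounded by a single constant $\Theta$ in the supremum norm and in each of the norms
\[
\|U\|_{j}=\sup_{n}\exp(-\beta|n-j|)\,|U_{n}|,\qquad j\in\mathbb Z,
\]
on bounded sequences.

\medskip
\noindent\emph{Step 4: Solution of the equations.} Choose $\delta_{0}$ small. Then choose $\delta\le\delta_{0}$ and $\lambda$ small, and $\Omega_{0}$ large. By Step 2 this can be done so that, for $\sup|U_{n}|\le\delta_{0}$, $\sup|\hat T_{n}-2|\le\delta$ and $\Omega>\Omega_{0}$,
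\[
\|D_{U}\Phi-\mathcal L\|\le\frac{1}{2\Theta}\quad\text{in all these norms},\qquad \sup_{n}|\Phi(0;\hat T)_{n}|\le\frac{\delta_{0}}{4\Theta}.
\]
The map $U\mapsto U-\mathcal L^{-1}\Phi(U;\hat T)$ sends the ball $\sup|U_{n}|\le\delta_{0}$ into its interior, and it contracts each norm by a factor of $1/2$. It has a unique fixed point $U(\hat T)$, which is differentiable in each $\hat T_{n}$ by the implicit function theorem. Comparing the fixed points for two sequences $\hat T$ and $\hat T^{*}$ in the norm $\|\cdot\|_{j}$ gives
\begin{equation}
|U_{j}(\hat T)-U_{j}(\hat T^{*})|\le\mathrm{const}\cdot\sup_{n}\exp(-\beta|n-j|)\,|\hat T_{n}-\hat T_{n}^{*}|,
\label{decay}
\end{equation}
with a constant independent of $j$ and $\Omega$. By uniqueness, $U(\hat T)$ commutes with shifts of the index. We set $T_{\pm}=(2\pm\delta)h$ and $\omega_{0}=\Omega_{0}/h$. Steps 5 and 7 impose further smallness conditions on $\delta_{0}$, $\lambda$ and $1/\Omega_{0}$, none of which depends on the sequence.

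\medskip
\noindent\emph{Step 5: The solutions are trajectories.} In the reference solution the ball approaches the wall with normal speed $(\Lambda+1)S$ and separates with normal speed $(\Lambda-1)S$. Inequality~(\ref{noslip}) holds because $m>m_{*}$. These strict conditions persist for the nearby solutions. The flights stay within $O(\lambda)$ of $(0,F(A))$ in the original units, so they miss the lid. It remains to exclude additional collisions with the rapidly moving walls.

Take a flight and either one of its ends, say collision $n$. In frame $n$ define the gap to the moving wall and the gap to the wall frozen at time $t_{n}$:
\[
\gamma(t)=y(t)-f(x(t)-\Delta(t)),\qquad \gamma_{0}(t)=y(t)-f(x(t)-\Delta_{n}).
\]
For the reference solution, $\gamma_{0}$ is a concave quadratic that vanishes at $t_{n}$ with nonzero slope and equals $2mu$ at the other end of the flight. By $C^{1}$-closeness there is a fixed $a_{0}>0$ such that $\gamma_{0}(t)\ge a_{0}|t-t_{n}|$ throughout the actual flight. There are three ranges of time.

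First, let $|t-t_{n}|\ge\pi/\Omega$. Since $f$ is nondecreasing and $\Delta(t)\ge0$, we have $\gamma\ge\gamma_{0}-O(\Delta_{n})\ge a_{0}\pi/\Omega-O(\Omega^{-2})>0$.

Second, let $0<t-t_{n}<2\varphi_{n}/\Omega$. This interval has length $O(\Omega^{-2})$, and on it $\Delta\le\Delta_{n}$ and $|\dot\Delta|\le W_{n}$. Hence
\[
\dot\gamma\ge\frac{\V_{n}^{+}\cdot\bn_{n}-W_{n}S_{n}}{C_{n}}-O(\Omega^{-2}).
\]
The right side is close to $(\Lambda-1)m>0$. Since $\gamma(t_{n})=0$, we have $\gamma>0$.

Third, at all remaining times $t\neq t_{n}$, Eq.~(\ref{Delta}) gives $\Delta(t)\ge\Delta_{n}$, so $\gamma\ge\gamma_{0}>0$.

Applying this argument at both ends shows that the flight clears both walls. Its label is $N_{n}$, because $|\varphi_{n}-\varphi_{n+1}|<\pi/2$. A periodic sequence gives a periodic $U$ by uniqueness, and hence a periodic trajectory. This proves part (a), and shows that $P$ is $C^{1}$ near the states constructed.

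\medskip
\noindent\emph{Step 6: Entropy.} By Eq.~(\ref{decay}), the map from $(N_{n})\in\mathcal A^{\mathbb Z}$ to the state $p_{0}$ is continuous in the product topology, and it carries the shift to $P$. Its image $\Sigma$ is therefore compact and invariant, with entropy at most $\ln|\mathcal A|$. Conversely, the label of the next flight is a locally constant function on $\Sigma$. The sequence of future labels thus defines a continuous map of $\Sigma$ onto the full one-sided shift on $\mathcal A$, so the entropy is at least $\ln|\mathcal A|$. Counting the odd integers in the given interval completes part (b).

\medskip
\noindent\emph{Step 7: Lyapunov exponents.} Fix a sequence and an index $j\ge2$. Vary $\hat T_{j}$ as a real parameter, and let a prime denote the derivative with respect to it. Equation~(\ref{times}) for $n\le j$ does not involve $N_{j}$. The varied solutions are therefore true trajectories up to and including collision $j$, and
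\[
p_{j}'=DP^{j}(p_{0})\,p_{0}' .
\]
By Eq.~(\ref{decay}), all the $U_{n}'$ are bounded independently of $\Omega$, and $|p_{0}'|\le\mathrm{const}\cdot\exp(-\beta j)$.

In frame $j+1$, the end point of flight $j$ is a $C^{1}$ function of $p_{j}$ and $T_{j}$, and its derivative with respect to $T_{j}$ is $\V_{j+1}^{-}$. This end point also equals $(x_{j+1}+\Delta_{j+1},f(x_{j+1}))$. Differentiating both expressions and taking the normal component gives
\[
(\V_{j+1}^{-}\cdot\bn_{j+1})\,T_{j}'+S_{j+1}\Delta_{j+1}'=O(|p_{j}'|).
\]
Here $T_{j}'=1+O(\Omega^{-2})$ and $\Delta_{j+1}'=O(\Omega^{-2})$, while $\V_{j+1}^{-}\cdot\bn_{j+1}$ is close to $-\Lambda S$. Hence $|p_{j}'|$ is bounded below by a positive constant independent of $j$. It follows that $\|DP^{j}(p_{0})\|\ge\mathrm{const}\cdot\exp(\beta j)$, which proves part (c). \eop

\begin{thebibliography}{99}

\bibitem{Korsch} H.~J. Korsch and J. Lang, J. Phys. A \textbf{24}, 45 (1991).

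\bibitem{Lehtihet} H.~E. Lehtihet and B.~N. Miller, Physica D \textbf{21}, 93 (1986).

\bibitem{Wojtkowski} M.~P. Wojtkowski, Commun. Math. Phys. \textbf{126}, 507 (1990).

\bibitem{Ferguson} M.~L. Ferguson, B.~N. Miller, and M.~A. Thompson, Chaos \textbf{9}, 841 (1999).

\bibitem{Dullin} H.~R. Dullin, \emph{Linear stability in billiards with potential}, Nonlinearity \textbf{11}, 151 (1998).

\bibitem{Cox} C. Cox, R. Feres, and H.-K. Zhang, \emph{Stability of periodic orbits in no-slip billiards}, arXiv:1612.03355.

\bibitem{Ahmed} J. Ahmed \emph{et al.}, \emph{Dynamics of the no-slip Galton board}, arXiv:2208.07790.

\bibitem{Feldt} S. Feldt and J.~S. Olafsen, Phys. Rev. Lett. \textbf{94}, 224102 (2005).

\bibitem{Gorski} A.~Z. G\'orski and T. Srokowski, \emph{Chaotic and regular motion in dissipative gravitational billiards}, arXiv:nlin/0508011.

\bibitem{Hartl} A.~E. Hartl, B.~N. Miller, and A.~P. Mazzoleni, \emph{Dynamics of an inelastic gravitational billiard with rotation}, arXiv:1105.4202.

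\bibitem{Hartl2} A.~E. Hartl, B.~N. Miller, and A.~P. Mazzoleni, Phys. Rev. E \textbf{87}, 032901 (2013).

\bibitem{Kane} T.~R. Kane and D.~A. Levinson, \emph{Dynamics: Theory and Applications} (McGraw-Hill, New York, 1985).

\bibitem{Peraza} G.~G. Peraza-Mues, O. Carvente, and C.~F. Moukarzel, \emph{Rotation in a gravitational billiard}, Int. J. Mod. Phys. C \textbf{28}, 1750021 (2017).

\bibitem{Langer} C.~K. Langer and B.~N. Miller, \emph{A three dimensional gravitational billiard in a cone}, arXiv:1507.06693.

\bibitem{Drossel} B. Drossel and T. Prellberg, \emph{Dynamics of a single particle in a horizontally shaken box}, arXiv:chao-dyn/9709021.

\bibitem{Thiam} A. Thiam, \emph{Mixed global dynamics of the forced vibro-impact oscillator with Coulomb friction and its symplectic structure, KAM tori, and persistence}, arXiv:2605.05605.

\bibitem{Holmes} P.~J. Holmes, J. Sound Vib. \textbf{84}, 173 (1982).

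\bibitem{Maro} S. Mar\`o, \emph{Chaotic dynamics in an impact problem}, arXiv:2004.09948.

\bibitem{Aubry} S. Aubry and G. Abramovici, Physica D \textbf{43}, 199 (1990).

\bibitem{MacKay} R.~S. MacKay and J.~D. Meiss, Nonlinearity \textbf{5}, 149 (1992).

\bibitem{Gantmacher} F.~R. Gantmacher, \emph{The Theory of Matrices}, Vol.~2 (Chelsea, New York, 1959), Chap.~XV.

\end{thebibliography}

\end{document}
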